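\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OP}{\Lambda_p^{\varphi}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Convergence of iterated curvature images]
{A short proof of the convergence of iterated curvature images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ivaki's theorem on the iterates of the curvature
image operators $\OP$, whose fixed points solve the $L_p$ Minkowski problem.
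The estimates come from H\"older's inequality, Minkowski's mixed volume
inequality and John's ellipsoid. For data without symmetry they enlarge the
range of exponents from $(-n,1-n]$ to $(-n,2-n]$. We include a short proof of
the classification of the fixed points for constant data.
\end{abstract}

\maketitle

\section{Introduction}
We work in $\mathbb{R}^n$, $n\geq2$. Given $p\in[-n,1)$ and a positive
continuous function $\varphi$ on $\Sp$, one looks for a convex body $L$ whose
support function and curvature function are related by
\begin{equation}\label{lp}
\varphi h_L^{1-p}f_L=\mathrm{const}.
\end{equation}
This is the $L_p$ Minkowski problem. It goes back to Lutwak \cite{Lut}, and
its existence theory for $p>-n$ to Chou--Wang \cite{CW}. Ivaki \cite{Iv20}
showed that solutions can be reached by solving the classical Minkowski problem
again and again. One step replaces a body $K$ by a body $\OP K$ whose curvature
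function is a multiple of $h_K^{p-1}/\varphi$ (Definition~\ref{def}). We write
$\Lambda_p$ when $\varphi$ is constant; $\Lambda=\Lambda_{-n}$ is Petty's
curvature image operator \cite{Petty}.

Here is the idea of our proof. Let $M(K)$ be the $p$-mean of $h_K$ with weight
$1/\varphi$. A $p$-mean does not exceed the arithmetic mean, and this says that
the mixed volume satisfies
\[
V_1(\OP K,Q)\geq\frac{V(K)}{M(K)}\,M(Q),\qquad\text{with equality for }Q=K.
\]
The choices $Q=K$ and $Q=\OP K$ show that $V$ decreases and $V/M$ increases
along the iteration. Since $M\geq cV^{1/n}$, the volumes have a positive limit.
At a limit body the volume can drop no further, which forces equality in
Minkowski's inequality and hence \eqref{lp}.

Call a convex body $K$ \emph{balanced} if the origin $o$ is an interior point
and
\[
\int_{\Sp}\frac{u\,h_K^{p-1}(u)}{\varphi(u)}\,d\sigma(u)=o,
\]
where $\sigma$ is spherical Lebesgue measure. Convergence of bodies always
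refers to the Hausdorff distance.

\begin{theorem}\label{main}
Let $K$ be a convex body.
\begin{enumerate}
\item Assume that
\begin{itemize}
\item $-n<p<1$, $\varphi$ is even and $K=-K$, or that
\item $-n<p\leq2-n$ and $K$ is balanced.
\end{itemize}
Then $\{(\OP)^iK\}_i$ has a convergent subsequence, and the limit of any such
subsequence is a balanced convex body solving \eqref{lp}.
\item If $-n<p<1$, $\varphi$ is constant and $K$ is balanced, then
$\Lambda_p^iK$ tends to a ball centered at $o$.
\item If the Santal\'o point of $K$ is $o$, then there are $\ell_i\in SL(n)$
such that $\ell_i\Lambda^iK$ tends to a ball centered at $o$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{Iv20}, where the second alternative of (1)
requires $p\leq1-n$. The exponent $2-n$ is the threshold found in \cite{CW}
for solutions to have the origin in their interior.
\end{remark}

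The proof in \cite{Iv20}, like its capillary version by Hu--Ivaki \cite{HI},
compares three functionals, treats $p=0$ separately, and relies on the
Blaschke--Santal\'o inequality and on a $C^0$ estimate from \cite{Iv16}. It
also quotes the existence of a balanced position and the continuity of $\OP$
from \cite{Iv16}, and for (3) it uses the position of minimal surface area.
We assume none of these. Sections~\ref{ops} and~\ref{limit} derive compactness
and the fixed point property from the textbook facts of
Section~\ref{background}. The two monotonicity properties (in an equivalent
form) and the use of equality in Minkowski's inequality are from \cite{Iv20}.
The reflection in Lemma~\ref{center} is that of Guan--Ni \cite{GN}, and
diameter bounds related to Lemma~\ref{size} appear in \cite{CW,AGN}.

For (2) and (3) one must also know the fixed points when $\varphi$ is constant.
They are balls if $p>-n$, by Brendle--Choi--Daskalopoulos \cite{BCD} and, in
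the plane, Andrews \cite{An03}; see Saroglou \cite{Sar} for another approach.
For $p=-n$ they are ellipsoids, a classical fact for smooth bodies that
Marini--De Philippis \cite{MP} extended to all convex bodies. The
classification is quoted in \cite{Iv20}, and a reader willing to do the same
can stop after Section~\ref{limit}. However, it is itself a special case of (2)
and (3), so we prove it in Section~\ref{fixed}. For $p\leq-1$ we reproduce the
argument of Ivaki--Milman \cite{IM}. For $p>-1$ and $n\geq3$ we use the test
function of \cite{CD,BCD} and show, as they do, that its maximum points are
umbilic. From there, Gr\"onwall's inequality replaces their second test
function and the strong maximum principle.

\section{Background and notation}\label{background}
Everything in this section can be found in \cite{Sch}. Convex bodies are
compact and have interior points. We write $B$ for the unit ball, $V$ for
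volume, $h_K(u)=\max_{x\in K}\langle x,u\rangle$, and $K^*=\{h_K\leq1\}$ for
the polar body. The Santal\'o point of $K$ is the unique minimizer in
$\inte K$ of
\[
z\mapsto V((K-z)^*)=\frac1n\int h_{K-z}^{-n}\,d\sigma;
\]
it commutes with invertible linear maps. Integrals without a domain are over
$\Sp$.

With $S_K$ the surface area measure of $K$, the mixed volume is
$V_1(K,Q)=\frac1n\int h_Q\,dS_K$. It is unchanged when one element of $SL(n)$
acts on both bodies, $V_1(K,K)=V(K)$, and $V_1(K,\cdot)$ determines $S_K$. If
$dS_K=f_K\,d\sigma$, then $f_K$ is called the curvature function. Besides the
Blaschke selection theorem, we need three results.

\emph{Minkowski's theorem.} $S_K$ determines $K$ up to translation, and every
positive continuous $f$ with $\int uf\,d\sigma=o$ is the curvature function of
a convex body.

\emph{Minkowski's inequality.} $V_1(K,Q)^n\geq V(K)^{n-1}V(Q)$, with equality
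only for homothetic bodies.

\emph{John's theorem.} If $z+E$, with $E=-E$, is the ellipsoid of largest
volume in $K$, then $K\subset z+nE$.

Multiplying $\varphi$ by a constant changes nothing in Theorem~\ref{main}, so
we let $d\mu=d\sigma/\varphi$ be a probability measure. For positive
$f\in C(\Sp)$ put
\[
M(f)=\Big(\int f^p\,d\mu\Big)^{1/p}\quad(p\neq0),\qquad
M(f)=\exp\int\log f\,d\mu\quad(p=0),
\]
and for continuous $f\geq0$ put $M(f)=\inf_{\varepsilon>0}M(f+\varepsilon)$.
Then $M$ is monotone, upper semicontinuous in the uniform norm, and continuous
at positive functions. We set $M(K)=M(h_K)$ when $o\in K$. For $f\geq0$ and
$g>0$,
\begin{equation}\label{mean}
\frac{M(f)}{M(g)}\leq\frac{\int fg^{p-1}\,d\mu}{\int g^p\,d\mu}.
\end{equation}
Indeed, for $f>0$ the two sides are the $p$-mean and the arithmetic mean of
$f/g$ for the probability measure proportional to $g^p\,d\mu$. The general case
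follows by applying this to $f+\varepsilon$.

\section{Curvature image operators}\label{ops}
\begin{assumption}\label{ass}
In this section and the next, $-n\leq p<1$ and at least one of the following
holds:
\begin{enumerate}
\item[(a)] $\varphi$ is even, and $\OP$ is applied only to origin-symmetric
bodies;
\item[(b)] $p\leq2-n$;
\item[(c)] $\varphi$ is constant.
\end{enumerate}
\end{assumption}

If $K$ is balanced, then \eqref{mean} with $g=h_K$ and
$f=h_K-\langle z,\cdot\rangle$ gives
\begin{equation}\label{max}
M(K-z)\leq M(K)\qquad\text{for all }z\in K.
\end{equation}
The converse will serve both to define the operator and to keep the origin away
from the boundary in the limit.

\begin{lemma}\label{center}
Assume \textup{(b)} or \textup{(c)}. If a convex body $L$ contains $o$ and
$M(L-z)\leq M(L)$ for all $z\in\inte L$, then $L$ is balanced.
\end{lemma}

\begin{proof}
It suffices to show that $o\in\inte L$, for then we may differentiate
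$M(L-z)$ at $z=o$. Let $h=h_L$ and suppose that $N=\{u\in\Sp:h(u)=0\}$ is not
empty. An interior point of $L$ has negative inner product with all of $N$, so
the convex hull of $N$ misses $o$. Let $e\in\Sp$ be the direction of its point
nearest to $o$, and write $u_e=\langle u,e\rangle$. Then $u_e>0$ on $N$, and
$h(e)=0$ by convexity. In particular $h$ has a positive minimum on
$\{u_e\leq0\}$. Hence $g_t=h+tu_e$ is positive for small $t>0$; that is,
$-te\in\inte L$. By monotone convergence,
\[
\lim_{t\downarrow0}\int u_e\,g_t^{p-1}\,d\mu
=J:=\int u_e\,h^{p-1}\,d\mu\in(-\infty,\infty].
\]
In case (b), $h(u)\leq C|u-e|$ and $1-p\geq n-1$ give $J=\infty$. In case (c),
pair each $u$ having $u_e>0$ with its mirror image $u'=u-2u_ee$. We have
$h(u)\leq h(u')+2u_eh(e)=h(u')$, strictly for $u$ near $e$ because $h(-e)>0$.
So $J>0$ in both cases. For small $t>0$, \eqref{mean} now yields the
contradiction
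\[
\frac{M(L)}{M(L+te)}=\frac{M(h)}{M(g_t)}
\leq1-t\,\frac{\int u_e\,g_t^{p-1}\,d\mu}{\int g_t^p\,d\mu}<1.\qedhere
\]
\end{proof}

\begin{definition}[\cite{Iv16,Iv20}]\label{def}
For balanced $K$, let $\OP K$ be the balanced convex body with
\begin{equation}\label{image}
f_{\OP K}=\frac{nV(K)}{\int h_K^p\,d\mu}\,\frac{h_K^{p-1}}{\varphi}.
\end{equation}
\end{definition}

\begin{remark}\label{unique}
Minkowski's theorem provides a body $L$ with this curvature function, unique
up to translation. It has a balanced translate. In case (a), $L$ has a center
of symmetry, which we move to $o$. Otherwise we maximize $M(L-z)$ over $z\in L$
and use Lemma~\ref{center}. The translate is unique: if $L$ and $L-z$ are both
balanced, then
$\int\langle z,u\rangle(h_{L-z}^{p-1}-h_L^{p-1})\,d\mu=0$, while the integrand
is positive wherever $\langle z,u\rangle\neq0$.
\end{remark}

\begin{lemma}\label{monotone}
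If $K$ is balanced, then
\[
V(\OP K)\leq V(K)\qquad\text{and}\qquad
\frac{V(\OP K)}{M(\OP K)}\geq\frac{V(K)}{M(K)}.
\]
The first inequality is strict unless $\OP K=K$.
\end{lemma}

\begin{proof}
By \eqref{image} and \eqref{mean}, every convex body $Q\ni o$ satisfies
\[
V_1(\OP K,Q)=V(K)\,\frac{\int h_Qh_K^{p-1}\,d\mu}{\int h_K^p\,d\mu}
\geq\frac{V(K)}{M(K)}\,M(Q).
\]
The second inequality is the case $Q=\OP K$. For $Q=K$ we get
$V_1(\OP K,K)=V(K)$, so the first is Minkowski's inequality. If equality holds
there, the two bodies are homothetic and have equal volumes. Being balanced
translates of each other, they coincide.
\end{proof}

\begin{lemma}\label{size}
There are $c>0$ and $\theta\in[0,1)$, with $\theta>0$ if $p>-n$, such that
every balanced $K$ satisfies
\[
M(K)\geq c\,(\diam K)^{\theta}\,V(K)^{\frac{1-\theta}{n}}
\geq c\,V(K)^{\frac1n}.
\]
\end{lemma}

\begin{proof}
Let $z+E\subset K\subset z+nE$ as in John's theorem. By \eqref{max},
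$M(K)\geq M(K-z)\geq M(E)$. Put $s=\max\{1,-p\}\in[1,n]$ and define $\theta$ by
$\frac1s=2\theta+\frac{1-\theta}{n}$. Since $p\geq-s$, monotonicity of means
and H\"older's inequality give, with norms taken with respect to $\mu$,
\[
M(E)^{-1}\leq\|h_E^{-1}\|_s
\leq\|h_E^{-1}\|_{1/2}^{\theta}\,\|h_E^{-1}\|_n^{1-\theta}.
\]
If $e$ is the direction of a longest axis of $E$, then
$h_E(u)\geq\frac12(\diam E)|\langle u,e\rangle|$. As
$|\langle u,e\rangle|^{-1/2}$ is integrable,
$\|h_E^{-1}\|_{1/2}\leq C/\diam E$. Also
$\int h_E^{-n}\,d\sigma=nV(E^*)=nV(B)^2/V(E)$, so
$\|h_E^{-1}\|_n\leq CV(E)^{-1/n}$. The first inequality now follows from
$K\subset z+nE$, and the second from $V(K)\leq(\diam K)^n$.
\end{proof}

\section{Limits of the iterates}\label{limit}
\begin{lemma}\label{closed}
Let $L_j$ be balanced bodies converging to a compact set $L$. If $V(L_j)$ and
$V(\OP L_j)$ have the same positive limit, then $L$ is a balanced convex body
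and $\OP L=L$.
\end{lemma}

\begin{proof}
The common limit is $V(L)$, so $L$ is a convex body. In case (a) it is
origin-symmetric, hence balanced. Otherwise Lemma~\ref{center} applies, because
for $z\in\inte L$ we have by \eqref{max}
\[
M(L-z)=\lim M(L_j-z)\leq\limsup M(L_j)\leq M(L).
\]
Since $h_L>0$, \eqref{image} shows that $f_{\OP L_j}\to f_{\OP L}$ uniformly.
By Minkowski's inequality,
\[
V(\OP L)^n=\lim V_1(\OP L_j,\OP L)^n\geq V(L)^{n-1}V(\OP L).
\]
Thus $V(\OP L)\geq V(L)$, and $\OP L=L$ by Lemma~\ref{monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In all three parts Assumption~\ref{ass} holds and $K$ is balanced; in (3),
being balanced means precisely that $o$ is the Santal\'o point. Put
$K_i=(\OP)^iK$. By Lemmas~\ref{monotone} and~\ref{size}, with $c>0$ independent
of $i$,
\[
V(K)\geq V(K_i)\geq\frac{V(K)}{M(K)}M(K_i)
\geq c\,(\diam K_i)^{\theta}V(K_i)^{\frac{1-\theta}{n}}
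\geq c\,V(K_i)^{\frac1n}.
\]
Hence $V(K_i)$ decreases to a limit $V_\infty>0$, and the diameters are bounded
if $p>-n$.

(1) As $o\in K_i$, the sequence is bounded and has a convergent subsequence. By
Lemma~\ref{closed}, the limit of any such subsequence is a fixed point of
$\OP$. By \eqref{image} it solves \eqref{lp}.

(2) Again the sequence is bounded and all its limit points are fixed points. By
Theorem~\ref{class} below, each of them is the ball of volume $V_\infty$
centered at $o$. So the whole sequence converges.

(3) In polar coordinates, \eqref{image} gives for balanced $P$ and any $Q$
\[
V_1(\Lambda P,Q)=\frac{n+1}{n}\,\frac{V(P)}{V(P^*)}\int_{P^*}h_Q(y)\,dy.
\]
For $\ell\in SL(n)$ the body $\ell P$ is balanced, and the right side is
unchanged when $(P,Q)$ is replaced by $(\ell P,\ell Q)$. Therefore
$V_1(\Lambda\ell P,\cdot)=V_1(\ell\Lambda P,\cdot)$, and so
$V(\Lambda\ell P)=V(\Lambda P)$.

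Choose $\ell_i\in SL(n)$ so that the largest ellipsoid in $L_i=\ell_iK_i$ is a
ball $B_i$. The $L_i$ contain $o$ and are uniformly bounded by John's theorem.
Both $V(L_i)=V(K_i)$ and $V(\Lambda L_i)=V(K_{i+1})$ tend to $V_\infty$. By
Lemma~\ref{closed} and Theorem~\ref{class}, the limit $L$ of any convergent
subsequence is an ellipsoid centered at $o$. For each $t\in(0,1)$, the bodies
of this subsequence eventually contain the ellipsoid $tL$, and then
$V(B_i)\geq t^nV(L)$. A limit point of these $B_i$ is thus a ball in $L$ of
volume $V(L)$. So $L$ is the ball of volume $V_\infty$ centered at $o$, and the
whole sequence $L_i$ converges to it.
\end{proof}

\section{Fixed points for constant data}\label{fixed}
\begin{theorem}[\cite{An03,BCD,MP}]\label{class}
Let $L$ be a convex body with $o\in\inte L$ and $f_L=c\,h_L^{p-1}$, $c>0$. Then
$L$ is a ball centered at $o$ if $-n<p<1$, and an ellipsoid centered at $o$ if
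$p=-n$.
\end{theorem}

Put $m=n-1$ and $h=h_L$, and dilate $L$ so that $c=1$. We quote two general
facts. The first is the regularity theorem for the classical Minkowski problem:
if $f_L$ is positive and of class $C^{k,\alpha}$, with $k\geq0$ and
$0<\alpha<1$, then $h_L$ is of class $C^{k+2,\alpha}$ (Caffarelli
\cite{Ca1,Ca2} and Schauder theory; see also \cite{BBC}). Our $h$ is positive
and Lipschitz, so it is smooth. With $\nabla$ the connection of $\Sp$,
\begin{equation}\label{MA}
r:=\nabla^2h+hI>0,\qquad\det r=h^{p-1}.
\end{equation}
The second is the infinitesimal form of Minkowski's inequality, which goes back
to Hilbert; see \cite[Theorem 7.6.8]{Sch} and \cite[Lemma 3.1]{IM}. If $h>0$,
$r>0$, and $\nu$ is the probability measure proportional to
$h\det r\,d\sigma$, then every $F\in C^2(\Sp)$ with $\int F\,d\nu=0$ satisfies
\begin{equation}\label{local}
m\int F^2\,d\nu\leq\int h\,\langle r^{-1}\nabla F,\nabla F\rangle\,d\nu,
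\end{equation}
with equality only if $hF$ is the restriction of a linear function.

We use a local orthonormal frame $e_1,\dots,e_m$ and write $h_i=\nabla_ih$ and
$r_{ijk}=\nabla_kr_{ij}$; the latter is symmetric in all indices. The map
$X=hu+\nabla h\colon\Sp\to\mathbb{R}^n$ has differential $r$, and
$|X|^2=h^2+|\nabla h|^2$.

\begin{proof}[Proof of Theorem~\ref{class} when $p\leq-1$ or $n=2$]
Following \cite{IM}, put $\bar X=\int X\,d\nu$, apply \eqref{local} to the
coordinates of $X-\bar X$, and add. Since $d\nu$ is proportional to
$h^p\,d\sigma$, integration by parts gives
\begin{align*}
m\int(h^2+|\nabla h|^2)\,d\nu-m|\bar X|^2
&\leq\int h(\Delta h+mh)\,d\nu\\
&=\int\big(mh^2-(p+1)|\nabla h|^2\big)\,d\nu.
\end{align*}
The identity $\int\nabla g\,d\sigma=m\int gu\,d\sigma$ for $g=h^{p+1}$ shows
that $m\bar X=(n+p)\int\nabla h\,d\nu$. So the inequality reads
\begin{equation}\label{gradient}
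(n+p)\int|\nabla h|^2\,d\nu
\leq\frac{(n+p)^2}{m}\Big|\int\nabla h\,d\nu\Big|^2.
\end{equation}

If $p=-n$, then $\bar X=o$ and \eqref{gradient} is an equality. Hence $hX$ is
linear in $u$, the function $h^2=\langle hX,u\rangle$ is a positive quadratic
form, and $L$ is an ellipsoid centered at $o$.

If $-n<p\leq-1$, then $0<n+p\leq m$, and \eqref{gradient} says that the
$\mathbb{R}^n$-valued map $\nabla h$ has zero variance. A constant vector
orthogonal to every $u$ vanishes, so $h$ is constant.

Let $n=2$ and $p>-1$. In the angle $t$ we have $h''+h=h^{p-1}$, so by
uniqueness for this equation $h$ is even about each of its critical points.
Suppose there are just two critical points and they are antipodal, say $0$ and
$\pi$. Then $h'\sin t$ has one strict sign away from them, contradicting
\[
0=\int_0^{2\pi}(h''+h)\cos t\,dt=(1-p)\int_0^{2\pi}h^{p-2}h'\sin t\,dt.
\]
So two distinct critical points are not antipodal. The corresponding
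reflections compose to a nontrivial rotation that preserves $h$ and therefore
fixes $\int\nabla h\,d\nu$. This vector vanishes, and $h$ is constant by
\eqref{gradient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class} when $p>-1$ and $n\geq3$]
Now $\kappa=(1-p)/m$ and $\beta=1-\kappa$ lie in $(0,1)$. Put $\rho=|X|^2/2$,
so that $\nabla\rho=r\nabla h$. As in \cite{CD,BCD}, let $C$ be the maximum of
$h\lambda_{\max}(r)-\beta\rho$. Then
\[
T:=hr-(C+\beta\rho)I\leq0,
\]
and $T$ has a null vector at some point.

\emph{Step 1: at any such point $u_0$, we have $r=h^{-\kappa}I$ and
$\nabla h=0$.} Diagonalize $r$ at $u_0$, with eigenvalues
$\lambda_1\geq\dots\geq\lambda_m$, and extend the frame by parallel transport
along geodesics from $u_0$. Then $T_{11}$ attains its maximum $0$ at $u_0$,
and $\nabla_jT_{11}=0$ reads
\begin{equation}\label{first}
hr_{11j}=(\beta\lambda_j-\lambda_1)h_j.
\end{equation}
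Let $\mathcal L=\sum_i\lambda_i^{-1}\nabla_i\nabla_i$ and
$H=\sum_i\lambda_i^{-1}$. Differentiate $\log\det r=-m\kappa\log h$ once and
twice, and use the commutation rule
$\nabla_i\nabla_ir_{11}=\nabla_1\nabla_1r_{ii}+\lambda_1-\lambda_i$. At $u_0$
this gives
\begin{align*}
\mathcal Lh&=m-hH,\qquad
\mathcal L\rho=\tr r-mh-m\kappa\frac{|\nabla h|^2}{h},\\
\mathcal Lr_{11}&=\lambda_1H-m-m\kappa\frac{\lambda_1-h}{h}
+m\kappa\frac{h_1^2}{h^2}+\sum_{i,j}\frac{r_{1ij}^2}{\lambda_i\lambda_j}.
\end{align*}
Consequently,
\begin{align*}
h\mathcal LT_{11}={}&\beta h(m\lambda_1-\tr r)
+m\kappa\big(h_1^2+\beta|\nabla h|^2\big)\\
&+2\sum_j\frac{h_j\,hr_{11j}}{\lambda_j}
+\sum_{i,j}\frac{(hr_{1ij})^2}{\lambda_i\lambda_j}.
\end{align*}
Drop the squares with $i,j>1$ and insert \eqref{first}. With
$y_j=\lambda_j/\lambda_1$, the second line is at least
\[
(\beta^2-1)h_1^2+2\beta\sum_{j>1}(\beta y_j-1)h_j^2.
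\]

On the other hand, $\nabla_i\nabla_iT_{11}\leq0$ for $i>1$. For $i=1$, put
$b=-h^{-1}\sum_{j>1}h_je_j$ at $u_0$, and transport $b$ along the geodesic with
initial velocity $e_1$ and parameter $t$. There $T(e_1+tb,e_1+tb)$ is maximal
at $t=0$, so
\[
\nabla_1\nabla_1T_{11}+4(\nabla_1T)(e_1,b)+2T(b,b)\leq0.
\]
For $j>1$ we have $\nabla_1T_{1j}=hr_{11j}$ and
$T_{jj}=h(\lambda_j-\lambda_1)$. Using \eqref{first} again,
\[
0\geq h\mathcal LT_{11}+\sum_{j>1}\big(4(1-\beta y_j)-2(1-y_j)\big)h_j^2.
\]
Together with the lower bound for $h\mathcal LT_{11}$, this yields
\[
0\geq\beta h(m\lambda_1-\tr r)+(m-1)\kappa(1+\beta)h_1^2
+\kappa\sum_{j>1}(m\beta+2+2\kappa y_j)h_j^2.
\]
All terms are nonnegative, so all vanish. As $m\geq2$, we get $\nabla h=0$ and
$r=\lambda_1I$, and \eqref{MA} gives $\lambda_1=h^{-\kappa}$.

\emph{Step 2: $T$ vanishes identically.} Put
\[
A=r-h^{-\kappa}I,\qquad G=C+\beta\rho-h^{\beta},
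\]
so that
\[
T=hA-GI,\qquad\nabla G=\beta A\nabla h.
\]
The eigenvalues of $A$ are at most $G/h$, since $T\leq0$. Their sum is
nonnegative, by \eqref{MA} and the arithmetic--geometric mean inequality.
Hence $G\geq0$ and $\|A\|\leq mG/h$, and so $|\nabla G|\leq C'G$ on $\Sp$ for
some constant $C'$. At $u_0$ we have $A=0$ and $T_{11}=0$, thus $G(u_0)=0$.
Gr\"onwall's inequality along geodesics from $u_0$ gives $G\equiv0$. Then
$A\equiv0$ and $T\equiv0$.

Step 1 now applies at every point, and $h$ is constant.
\end{proof}

\section{Questions}
\begin{enumerate}
\item Can Theorem~\ref{class} be deduced from \eqref{local} for all $p<1$ and
all $n$, without a maximum principle?
\item Ivaki \cite{Iv20} asked whether the whole sequence converges in
Theorem~\ref{main}(1). By Lemma~\ref{monotone}, all limit points have the same
values of $V$ and $M$. Can there be more than one?
\end{enumerate}

\end{document}
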